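\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\title{A Short Proof of $L^6$ Decay on Reissner--Nordstr{\o}m Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{previewaux}{Theorem}
\newenvironment{preview}[1]{\renewcommand{\thepreviewaux}{\ref{#1}}\begin{previewaux}}{\end{previewaux}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{Reissner--Nordstr{\o}m}
\newcommand{\Man}{\mathfrak{M}}
\newcommand{\tMan}{\tilde{\mathfrak{M}}}
\newcommand{\EC}{E_{\mathcal C}}

\begin{document}
\maketitle

\begin{abstract}
Outside a Schwarzschild or \RN{} black hole, a weighted $L^6$ norm of a linear wave decays like $t^{-1/3}$. Blue and Soffer proved this by phase space analysis, with a loss of $\epsilon$ angular derivatives. We give a short proof which replaces the phase space analysis and the Morawetz estimate by two elementary lemmas on the equation $\phi''+q\phi=f$. It covers all charges $|Q|\le M$, and the loss is only logarithmic.
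\end{abstract}

\tableofcontents

\section{Introduction}

A black hole can be expected to be stable only if the radiation around it disperses. Since the work of Regge and Wheeler \cite{RW}, scalar wave equations on a fixed background have served as the first test of this. The main obstacle is the photon sphere, where light rays orbit the black hole and waves of high angular momentum linger.

We study the problem
\begin{equation}\label{eWave}
\Box\tilde u=0,\qquad \tilde u(1)=\tilde u_0,\qquad \partial_t\tilde u(1)=\tilde u_1
\end{equation}
outside a \RN{} black hole of mass $M>0$ and charge $|Q|\le M$. Put
\[
u=r\tilde u,\qquad u_i=r\tilde u_i,\qquad L=(1-\Delta_{S^2})^{1/2},\qquad \Lambda=(\log 2L)^{1/2}.
\]
The metric coefficient $F$, the tortoise coordinate $\rho$ and the measures are given in section \ref{sWave}. The energy $E$ and the conformal charge $\EC$ are given in section \ref{sPointwise}. All agree with those of Blue and Soffer \cite{BS}.

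\begin{preview}{tMain}
Let $\tilde u$ solve \eqref{eWave}, with $u_0\in L^2(\Man)$ and $D=\EC[u_0,u_1]+E[\Lambda u_0,\Lambda u_1]<\infty$. Then, for $t\ge1$,
\[
\|F^{1/2}\tilde u(t)\|_{L^6(\tMan)}\le Ct^{-1/3}D^{1/2},\qquad
\|(1+\rho^2)^{-1/2}\tilde u(t)\|_{L^2(\tMan)}\le Ct^{-1/2}D^{1/2}.
\]
\end{preview}

For every $\epsilon>0$ we have $\Lambda\le C_\epsilon L^\epsilon$, so $D\le \EC[u_0,u_1]+C_\epsilon^2E[L^\epsilon u_0,L^\epsilon u_1]$. The theorem therefore contains the main result of \cite{BS}. As in that paper, the conformal method of Morawetz \cite{Mo} and of Ginibre and Velo \cite{GV} reduces it to a local decay estimate for one angular derivative, and this estimate is the difficult part.

\begin{preview}{tLocal}
Let $\tilde u$ solve \eqref{eWave}, with $u_0\in L^2(\Man)$ and finite energy. Then, for every $R>0$,
\[
\int_\R\int_{|\rho|\le R}|Lu|^2\,d\mu\,dt\le C_R\,E[\Lambda u_0,\Lambda u_1].
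\]
\end{preview}

Applied to $L^{-\epsilon}u$, this bounds $1-\epsilon$ angular derivatives by the energy, which is the phase space induction theorem of \cite{BS}. The proof there, revisited in \cite{BS2}, passes through a Morawetz estimate, a rescaled Morawetz estimate, commutator expansions and an induction over regions of phase space. Faster decay for smoother data was proved by Blue and Sterbenz \cite{BSt} and by Dafermos and Rodnianski \cite{DR}. The critical case $|Q|=M$ was studied in depth by Aretakis \cite{Ar}.

The logarithmic loss is not new. It is familiar from the work of Colin de Verdi\`ere and Parisse \cite{CP} on the top of a potential barrier. On the Schwarzschild space-time it was obtained by Marzuola, Metcalfe, Tataru and Tohaneanu \cite{MMTT}, whose argument is the closest to ours. They first construct a global Morawetz multiplier and use it to localise near the photon sphere. There they separate variables and estimate an inhomogeneous ordinary differential equation, with different arguments for the oscillatory region, the forbidden region and the Airy regions around the turning points. Their conclusions are finer than theorem \ref{tLocal}, as they allow a source and extend across the horizon. Holzegel, Mavrogiannis and Velozo Ruiz \cite{HMV} have since found short proofs of the Morawetz estimate for $Q=0$ and $|Q|=M$, but that estimate degenerates at the photon sphere. Soffer \cite{So} gave another route to the logarithm, using functions of the dilation generator and analyticity of the potential.

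We also separate variables, which leads to $\phi''+q\phi=f$ with $q=k^2-V_l$. Here $k$ is the time frequency and $V_l$ is the potential on the $l$th spherical harmonic. Three observations then remove most of the work.
\begin{enumerate}
\item Since $V_l$ has a single peak, $\phi'^2+\max(q,0)\phi^2$ is bounded on the whole line by $4\int|f\phi'|$. This is the only global information needed, so no Morawetz multiplier has to be constructed.
\item The source $f$ comes only from a cutoff in time, and it tends to zero as the cutoff is removed. Hence only the homogeneous equation needs an estimate with good dependence on $l$.
\item The turning points need no separate treatment. We enclose the peak in one interval and apply a virial identity there, whatever the sign of $q$. In the rest of the region of interest, a Liouville--Green energy applies. The same computation serves for every $k$ and $l$.
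\end{enumerate}

The individual tools are classical. Monotone pointwise energies go back to Sonin (see \cite[\S7.31]{Sz}) and are used for resolvent bounds in \cite{CD,DS}. The Liouville--Green energy is used at the photon sphere in \cite{MMTT}. Cutting off in time before taking the Fourier transform is standard \cite{DRlec}. Combining a virial identity with the uncertainty principle is the idea behind the angular modulation of \cite{BS}, where it gives $3/4$ of a derivative. Our contribution is the arrangement above, in particular the use of the virial identity at fixed frequency on an interval adapted to that frequency. Beyond basic facts about the Cauchy problem and spherical harmonics, we quote only Plancherel's theorem and the Sobolev inequality on $S^2$.

\subsection{Structure of the paper}

Section \ref{sWave} fixes notation. Section \ref{sPointwise} reduces pointwise decay in time to local decay, following the plan of \cite{BS} with shorter proofs. Section \ref{sFrequency} contains the estimates at fixed frequency, and section \ref{sDecay} deduces both theorems.

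We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants depend only on $M$, $Q$ and, where it appears, $R$. The exception is $C_l$, which may also depend on $l$.

\section{The wave equation in the exterior region}\label{sWave}

\subsection{The metric}

The exterior region is $r>r_+$, where $r_\pm=M\pm\sqrt{M^2-Q^2}$. Its metric is
\[
F\,dt^2-F^{-1}dr^2-r^2d\omega^2,\qquad F=1-\frac{2M}r+\frac{Q^2}{r^2}=\Big(1-\frac{r_+}r\Big)\Big(1-\frac{r_-}r\Big).
\]
The tortoise coordinate $\rho\in\R$, called $\rho_*$ in \cite{BS}, satisfies $dr/d\rho=F$ and vanishes at the photon sphere $r=\frac12(3M+\sqrt{9M^2-8Q^2})$. A prime denotes $\partial_\rho$ and a dot denotes $\partial_t$. We write $\Man$ for $\R\times S^2$ with the measure $d\mu=d\rho\,d\omega$, and $\tMan$ for the same set with the measure $r^2d\mu$. An unmarked norm is that of $L^2(\Man)$ or $L^2(\R)$.

\subsection{Separation of the angular variables}

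In terms of $u$, equation \eqref{eWave} reads $\ddot u-u''+Vu-V_L\Delta_{S^2}u=0$, where
\[
V_L=\frac F{r^2},\qquad V=hV_L,\qquad h=r\frac{dF}{dr}=\frac{2M}r-\frac{2Q^2}{r^2}.
\]
Since $r>M\ge|Q|$, we have $0<F<1$ and $0<h<2$. We may take $u$ real and expand it in a real orthonormal basis of spherical harmonics. On a harmonic of degree $l$, the operator $L$ acts as $\lambda=\sqrt{1+l(l+1)}$, and the coefficient $v(t,\rho)$ satisfies
\begin{equation}\label{eMode}
\ddot v-v''+V_lv=0,\qquad V_l=V+l(l+1)V_L .
\end{equation}
We call $v$ a \emph{mode} of $u$. Until the approximation argument in section \ref{sDecay}, we assume that $u$ is \emph{regular}, meaning that it has finitely many nonzero modes, each with data in $C_c^\infty(\R)$. By finite speed of propagation, $u$ then has compact support on every bounded time interval.

\section{Reduction of pointwise decay to local decay}\label{sPointwise}

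\subsection{Energy and conformal charge}

\begin{definition}
For a mode $v$, let $e=\frac12(\dot v^2+v'^2+V_lv^2)$ and $p=\dot vv'$. Its energy and conformal charge are
\[
E=\int e\,d\rho,\qquad \EC(t)=\int\big((t^2+\rho^2)e+2t\rho p\big)\,d\rho .
\]
Those of $u$ are the sums over its modes. Their values at $t=1$ are written $E[u_0,u_1]$ and $\EC[u_0,u_1]$.
\end{definition}

\begin{lemma}\label{lConformal}
For each mode, $E$ is constant and $\frac d{dt}\EC=t\int(2V_l+\rho V_l')v^2\,d\rho$.
\end{lemma}
\begin{proof}
Equation \eqref{eMode} gives $\dot e=p'$ and $\dot p=(e-V_lv^2)'+\frac12V_l'v^2$. Insert these and integrate by parts.
\end{proof}

In particular,
\begin{equation}\label{eGrowth}
\|v(t)\|\le\|v(1)\|+|t-1|\sqrt{2E}.
\end{equation}

\subsection{Hardy and Sobolev estimates}

\begin{lemma}\label{lHardy}
For each mode and $t\ge1$,
\[
\int\Big(V_l+\frac1{1+\rho^2}\Big)v^2\,d\rho\lesssim t^{-2}\EC(t).
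\]
\end{lemma}
\begin{proof}
From $2|p|\le\dot v^2+v'^2$ we get
\[
\int\big((t-|\rho|)^2v'^2+t^2V_lv^2\big)\,d\rho\le2\EC .
\]
This bounds the $V_l$ term. It also bounds $t^2\int_{-1/2}^{1/2}(v'^2+v^2)$, since $V_l\ge V>0$, and so $t^2v(t,0)^2\lesssim\EC$. Let $Y^2=\int_0^\infty(1+\rho)^{-2}v^2\,d\rho$. Integrating the derivative of $\frac{t-\rho}{1+\rho}v^2$ gives
\[
(1+t)Y^2=tv(t,0)^2+2\int_0^\infty\frac{t-\rho}{1+\rho}\,vv'\,d\rho\lesssim t^{-1}\EC+Y\EC^{1/2}.
\]
Hence $t^2Y^2\lesssim\EC$. The half-line $\rho<0$ is treated in the same way.
\end{proof}

\begin{lemma}\label{lSobolev}
At any fixed time, with $A=\|V_L^{1/2}Lu\|^2$, we have $\|F^{1/2}\tilde u\|_{L^6(\tMan)}^6\lesssim A^2(E+A)$.
\end{lemma}
\begin{proof}
The left side is $X=\int F^3r^{-4}u^6\,d\mu$. The Sobolev inequality $\|w\|_{L^2(S^2)}\lesssim\int_{S^2}(|w|+|\nabla w|)$, applied to $w=u^3$, gives $\int_{S^2}u^6\lesssim\int_{S^2}u^4\int_{S^2}(Lu)^2$. Using $(F/r)'=(h-F)V_L$, we find
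\begin{align*}
X&\lesssim A\,\sup_\rho\int_{S^2}(F/r)^2u^4\,d\omega
\le A\int\big|\big((F/r)^2u^4\big)'\big|\,d\mu\\
&\lesssim A\int F^{3/2}r^{-2}|u|^3\big(|u'|+V_L^{1/2}|u|\big)\,d\mu
\lesssim AX^{1/2}(E+A)^{1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{The sign of the trapping terms}

\begin{lemma}\label{lTrapping}
There is an $R_0$ such that $2V+\rho V'$ and $2V_L+\rho V_L'$ are negative for $|\rho|\ge R_0$. Moreover, $V_L\lesssim(1+\rho^2)^{-1}$.
\end{lemma}
\begin{proof}
As $\rho\to+\infty$ we have $\rho=r+2M\log r+O(1)$, so
\[
2V_L+\rho V_L'=\frac{2F}{r^3}\Big(r-\rho\Big(1-\frac{3M}r+\frac{2Q^2}{r^2}\Big)\Big)=\frac{2F}{r^3}\big(-2M\log r+O(1)\big)<0 .
\]
The same sign holds for $V=hV_L$, because $h$ is positive and eventually decreasing.

Now let $\rho\to-\infty$. If $|Q|<M$, each potential is $F$ times a smooth function of $r$ which is positive at $r_+$. Thus $V'/V$ and $V_L'/V_L$ tend to $\frac{dF}{dr}(r_+)>0$, which gives the claim. If $|Q|=M$, the substitution $r=M(1+e^z)$ gives
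\[
\rho=2M(z+\sinh z),\qquad V_L=M^{-2}\big(2\cosh(z/2)\big)^{-4},\qquad V=2MV_L^{3/2}.
\]
Both potentials are then even in $\rho$, and the first case applies.\footnote{This is the inversion symmetry of Couch and Torrence \cite{CT}. It shows that the weight of non-compact support which \cite{BS} allows in the critical case is not needed.}

Finally, $(\rho^2V_L)'=\rho(2V_L+\rho V_L')$, so $\rho^2V_L$ is bounded.
\end{proof}

\begin{proposition}\label{pReduction}
Let $N=E+\EC(1)+\int_1^\infty\int_{|\rho|\le R_0}|Lu|^2\,d\mu\,dt$. Then, for $t\ge1$,
\[
\|F^{1/2}\tilde u\|_{L^6(\tMan)}^6\lesssim t^{-2}N^3,\qquad
\|(1+\rho^2)^{-1/2}\tilde u\|_{L^2(\tMan)}^2\lesssim t^{-1}N .
\]
\end{proposition}
\begin{proof}
By lemma \ref{lTrapping}, $2V_l+\rho V_l'$ is negative for $|\rho|\ge R_0$, and it is $O(\lambda^2)$ for $|\rho|\le R_0$. Summing lemma \ref{lConformal} over the modes therefore gives $\EC(t)\lesssim tN$. Since $\lambda^2V_L\le V_l+V_L$, lemmas \ref{lHardy} and \ref{lTrapping} yield
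\[
\|V_L^{1/2}Lu\|^2+\|(1+\rho^2)^{-1/2}u\|^2\lesssim t^{-1}N .
\]
This contains the second estimate, and lemma \ref{lSobolev} gives the first.
\end{proof}

\section{Estimates at fixed frequency}\label{sFrequency}

\subsection{The shape of the potential}

That $V_l$ has a single peak is shown in \cite{BS} by locating the roots of polynomials. It also follows from concavity in the variable $1/r$.

\begin{lemma}\label{lPeak}
There is a bounded sequence $a_l$ such that, for all $k\in\R$ and $l\ge0$, the function
\begin{equation}\label{eq}
q(x)=k^2-V_l(a_l+x)
\end{equation}
satisfies $xq'(x)\ge0$ on $\R$. For each $R$, it also satisfies
\begin{equation}\label{eShape}
xq'\asymp\lambda^2x^2,\qquad q-q(0)\asymp\lambda^2x^2,\qquad |q''|\lesssim\lambda^2\qquad\text{for }|x|\le R.
\end{equation}
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$ let $P_\theta=(1-\theta)V_L+\theta V$, so that $V_l=\lambda^2P_{\lambda^{-2}}$. In terms of $s=1/r\in(0,1/r_+)$,
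\[
P_\theta=s^2\,(1-r_+s)\,(1-r_-s)\,\big(1-\theta+2\theta(Ms-Q^2s^2)\big).
\]
The last three factors are positive and concave, so $\partial_s^2\log P_\theta\le-2s^{-2}<0$. Also, $P_\theta$ tends to zero at both ends. It therefore has exactly one critical point, a nondegenerate maximum, and the same is true in the variable $\rho$. The position $\rho=a(\theta)$ of this maximum is continuous in $\theta$ by the implicit function theorem. The function
\[
-\frac{P_\theta'(a(\theta)+x)}x=-\int_0^1P_\theta''(a(\theta)+\tau x)\,d\tau
\]
is positive and continuous on $[0,1]\times\R$. Take $a_l=a(\lambda^{-2})$ and use the compactness of $[0,1]\times[-R,R]$.
\end{proof}

For the rest of this section, $x=\rho-a_l$, $q$ is given by \eqref{eq}, $q_+=\max(q,0)$, and $R\ge1$.

\subsection{A bound on the whole line}

\begin{lemma}\label{lGlobal}
If $\phi\in C_c^\infty(\R)$ is real and $f=\phi''+q\phi$, then $\phi'^2+q_+\phi^2\le4\int|f\phi'|\,dx$ everywhere.
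\end{lemma}
\begin{proof}
Let $m=2\int|f\phi'|$ and $S=\phi'^2+q\phi^2$, so that $S'=q'\phi^2+2f\phi'$. Integrate over $[x,\infty)$ if $x\ge0$, and over $(-\infty,x]$ if $x\le0$. The sign of $q'$ gives $S(x)\le m$ for all $x$.

It remains to bound $\phi'(x)^2$ when $q(x)<0$ and $\phi'(x)\ne0$. After changing the sign of $\phi$ and reflecting the line if necessary, we have $\phi(x)\ge0$ and $\phi'(x)>0$. Let $y$ be the first zero of $q\phi'$ to the right of $x$. On $[x,y]$ we have $q\le0$ and $\phi,\phi'\ge0$, so $(\phi'^2)'=2f\phi'-2q\phi\phi'\ge2f\phi'$. Since $\phi'(y)^2$ is either $0$ or $S(y)$, it follows that $\phi'(x)^2\le\phi'(y)^2+m\le2m$.
\end{proof}

\subsection{The logarithmic estimate}

The next lemma contains the whole effect of the photon sphere.

\begin{lemma}\label{lLog}
If $\psi$ is real, $\psi''+q\psi=0$ and $\psi'^2+q_+\psi^2\le1$ on $[-R,R]$, then
\[
\lambda^2\int_{-R}^R\psi^2\,dx\lesssim\log2\lambda .
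\]
\end{lemma}
\begin{proof}
With $S=\psi'^2+q\psi^2$, the equation gives
\begin{equation}\label{eIdentities}
S'=q'\psi^2,\qquad(\psi\psi')'=\psi'^2-q\psi^2 .
\end{equation}
For a large constant $K\ge1$, put
\[
\kappa=|q(0)|+\lambda,\qquad b=\min\big(R,\,K\sqrt\kappa/\lambda\big).
\]
Note that $b\ge\lambda^{-1/2}$.

\medskip\noindent\emph{The outer region.} This step is needed only if $b<R$. For $b\le|x|\le R$ we then have $\lambda^2x^2\ge K^2\kappa$, so \eqref{eShape} gives $q\asymp\lambda^2x^2$ once $K$ is large. Hence $g=q^{-1/2}$ satisfies
\[
g\asymp\frac1{\lambda|x|},\qquad |g'|\lesssim\frac1{\lambda x^2}\le\frac1{K^2},\qquad |g''|\lesssim\frac1{\lambda|x|^3},
\]
with constants independent of $K$. Fix $K$, independently of $k$ and $l$, so large that $|g'|\le1$. Consider the Liouville--Green energy
\[
W=gS-g'\psi\psi' .
\]
Since $2|\psi\psi'|\le gS$, we have $\frac12gS\le W\le\frac32gS$. By \eqref{eIdentities} and $2g'q+gq'=0$, we have $W'=-g''\psi\psi'$, and so $|W'|\le|g''|W$. The integral of $|g''|$ over the region is $\lesssim1/(\lambda b^2)\le1$, and $W(\pm R)\lesssim1/\lambda$. Gronwall's inequality now gives $gS\lesssim1/\lambda$. Thus
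\begin{equation}\label{eOuter}
S\lesssim|x|,\qquad|\psi\psi'|\lesssim\frac1\lambda\le b^2,\qquad\lambda^2\psi^2\lesssim\frac1{|x|}\qquad\text{for }b\le|x|\le R .
\end{equation}
By the last bound, this region contributes at most $C\log(R/b)\lesssim\log2\lambda$.

\medskip\noindent\emph{The inner region.} Let $I=\int_{-b}^b\psi^2$ and $B=b^2+\sqrt I$. We will show that $\lambda^2I\lesssim1$. First,
\[
bS\le CB\quad\text{and}\quad|\psi\psi'|\le CB\qquad\text{at }x=\pm b .
\]
If $b<R$, this follows from \eqref{eOuter}. If $b=R$, it follows from $S\le1$ and $|\psi'|\le1$, since the latter implies $|\psi|\lesssim1+\sqrt I$.

By \eqref{eIdentities} we have the virial identity $(xS+\psi\psi')'=2\psi'^2+xq'\psi^2$. Integrating it and using \eqref{eShape},
\[
J:=\int_{-b}^b\big(\psi'^2+\lambda^2x^2\psi^2\big)\,dx\lesssim B .
\]
Integrating the second identity in \eqref{eIdentities} then gives
\[
|q(0)|\,I=\Big|\int_{-b}^b\big(\psi'^2-(q-q(0))\psi^2\big)\,dx-\big[\psi\psi'\big]_{-b}^b\Big|\lesssim B .
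\]
We also have the uncertainty principle $\lambda I\le4J$. Indeed, $\lambda\le\lambda^2x^2$ for $|x|\ge\lambda^{-1/2}$, while integration by parts over $|x|\le\lambda^{-1/2}$ gives
\[
\lambda\int(1-3\lambda x^2)\psi^2=-2\lambda\int x(1-\lambda x^2)\psi\psi'\le\int\big(\psi'^2+\lambda^2x^2\psi^2\big).
\]
Adding the two bounds on $I$ yields $\kappa I\lesssim b^2+\sqrt I$. Therefore $I\lesssim b^2\kappa^{-1}+\kappa^{-2}\lesssim\lambda^{-2}$.
\end{proof}

We now restore the source. The size of the constant $C_l$ below will play no role.

\begin{proposition}\label{pFrequency}
For all $k\in\R$ and all complex $\phi\in C_c^\infty(\R)$, with $f=\phi''+q\phi$,
\[
\lambda^2\int_{-R}^R|\phi|^2\,dx\le C\log(2\lambda)\,\|f\|\,\|\phi'\|+C_l\|f\|^2 .
\]
\end{proposition}
\begin{proof}
Taking real and imaginary parts, we may assume that $\phi$ is real. Solve $w''+qw=f$ with $w(0)=w'(0)=0$, and put $Z=w'^2+(1+k^2)w^2$. Then
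\[
|Z'|=|2fw'+2(1+V_l)ww'|\le f^2+C_lZ ,
\]
so $Z\le C_l\|f\|^2$ on $[-R,R]$, uniformly in $k$. The function $\psi=\phi-w$ solves the homogeneous equation. By lemma \ref{lGlobal} and $q_+\le k^2$,
\[
\psi'^2+q_+\psi^2\le8\|f\|\,\|\phi'\|+C_l\|f\|^2\qquad\text{on }[-R,R].
\]
Apply lemma \ref{lLog} to a multiple of $\psi$, and use $\phi^2\le2\psi^2+2Z$.
\end{proof}

\section{Decay estimates}\label{sDecay}

It suffices to prove both theorems for regular solutions. To see this, approximate the data by truncating the harmonic expansion, multiplying by $\eta(\rho/n)$ and mollifying. Here $\eta\in C_c^\infty(-2,2)$ is a fixed function equal to $1$ on $[-1,1]$. On each mode, $E+\EC(1)\asymp\int(1+\rho^2)e\,d\rho$. The term in which the derivative falls on the cutoff contributes at most $C\int_{|\rho|\ge n}u_0^2\,d\mu$, which tends to zero. Thus the data converge in $L^2$ and in the norm on the right of the theorem in question. By \eqref{eGrowth}, the solutions converge in $L^2$ at each time, and Fatou's lemma carries the estimates to the limit.

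\subsection{Local decay of the angular derivative}

\begin{theorem}\label{tLocal}
Let $\tilde u$ solve \eqref{eWave}, with $u_0\in L^2(\Man)$ and finite energy. Then, for every $R>0$,
\[
\int_\R\int_{|\rho|\le R}|Lu|^2\,d\mu\,dt\le C_R\,E[\Lambda u_0,\Lambda u_1].
\]
\end{theorem}
\begin{proof}
Let $v$ be a nonzero mode, with energy $E$. Put $\eta_T(t)=\eta(t/T)$ and $v_T=\eta_Tv$. Then
\[
G:=\ddot v_T-v_T''+V_lv_T=2\dot\eta_T\dot v+\ddot\eta_Tv .
\]
By conservation of energy and \eqref{eGrowth}, for all sufficiently large $T$,
\[
\|G\|_{L^2(\R^2)}^2\lesssim E/T,\qquad\|v_T'\|_{L^2(\R^2)}^2\lesssim TE .
\]
For each $k$, the Fourier transform in time $\phi=\hat v_T(k,\cdot)$ lies in $C_c^\infty(\R)$ and satisfies $\phi''+(k^2-V_l)\phi=-\hat G(k,\cdot)$. Apply proposition \ref{pFrequency} with $R+1+\sup_l|a_l|$ in place of $R$, and integrate in $k$. The Cauchy--Schwarz inequality and Plancherel's theorem give
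\[
\lambda^2\int_{-T}^T\int_{|\rho|\le R}v^2\,d\rho\,dt\le C\log(2\lambda)\,E+C_l\,E/T .
\]
Let $T\to\infty$, which removes the last term, and then sum over the modes.
\end{proof}

\subsection{Pointwise decay in time}

\begin{theorem}\label{tMain}
Let $\tilde u$ solve \eqref{eWave}, with $u_0\in L^2(\Man)$ and $D=\EC[u_0,u_1]+E[\Lambda u_0,\Lambda u_1]<\infty$. Then, for $t\ge1$,
\[
\|F^{1/2}\tilde u(t)\|_{L^6(\tMan)}\le Ct^{-1/3}D^{1/2},\qquad
\|(1+\rho^2)^{-1/2}\tilde u(t)\|_{L^2(\tMan)}\le Ct^{-1/2}D^{1/2}.
\]
\end{theorem}
\begin{proof}
Since $\Lambda^2\ge\log2$, we have $E\lesssim D$. Theorem \ref{tLocal} with $R=R_0$ then shows that the quantity $N$ in proposition \ref{pReduction} is at most $CD$. That proposition gives both estimates.
\end{proof}

\end{document}
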